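# Position Distribution of Chirality Reversing Active Brownian Motion at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the position distribution of a chirality reversing active Brownian particle in two dimensions for arbitrary reversal rate $\gamma$, angular speed $\omega$ and rotational diffusion constant $D_R$. Earlier results are approximations for limiting time regimes. We obtain the Fourier–Laplace transform exactly, and prove that the distribution approaches the diffusive Gaussian if and only if $\Gamma t\to\infty$, for one explicit rate $\Gamma$. The error bound is sharp and its constant does not depend on the parameters. For fast rotation we derive a Bessel series whose error is uniform in time. It describes a non-Gaussian regime that completes the classification of limiting regimes. Finally, we compute the far tails for weak noise. They show a first-order dynamical transition between circling and meandering paths if and only if $(D_R/\omega)\ln(\omega/\gamma)$ lies below an exact threshold, $0.661\ldots$

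## 1 Introduction

Many self-propelled particles turn as they swim and therefore trace out circles [1,2]. The sense of turning need not be permanent. Curved catalytic rods and colloids in viscoelastic fluids, for instance, switch at random between clockwise and counter-clockwise orbits [3,4]. A minimal model is the chirality reversing active Brownian particle (CRABP), whose angular velocity changes sign at a constant rate.

The late-time diffusion constant of such particles was studied in Refs. [5–7]. Das and Basu [8] computed the first two moments at all times and identified four dynamical regimes, according to whether $t$ is much smaller or much larger than $\gamma^{-1}$ and $D_R^{-1}$. They described the marginal distributions by an expansion in the number of reversals at short times, and by effective Langevin equations otherwise. These approximations carry no error estimates, and the Fokker–Planck equation was left unsolved for general parameters.

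More is known without reversals. This includes the intermediate scattering function [9] and higher moments [10] of a circle swimmer, and the large deviations of an ordinary active Brownian particle (ABP) [11]. A general formula for switching processes is also available [12]. However, it requires successive phases to give independent displacements, which fails here because the orientation survives a reversal. To our knowledge, the full distribution of the CRABP, its crossovers and its tails have not been determined.

In this paper we solve the CRABP for all parameters and times. We then replace the four regimes of Ref. [8] by an exhaustive list of limits, with error bounds for the Gaussian and fast-rotation regimes. We also go beyond typical fluctuations, to displacements of the order of the path length.

Section 2 defines the model and summarizes the results. Section 3 introduces a centre of the motion, which identifies the relevant length and rate. Section 4 derives the position distribution, and Sec. 5 concludes. The longer proofs are in the Appendices.

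## 2 Model and Results

We write the position $\mathbf r=(x,y)$ as $z=x+iy$. The dynamics is

$$
\dot z=v_0e^{i\theta},\qquad \dot\theta=\omega\sigma(t)+\sqrt{2D_R}\,\eta(t), \tag{1}
$$

where $\eta$ is a unit white noise and $\sigma=\pm1$ flips independently at rate $\gamma$. We take $\omega,\gamma>0$ and $D_R\ge0$. Unless stated otherwise, $z(0)=0$, $\theta(0)=0$, and $\sigma(0)=\pm1$ with equal probability, as in Ref. [8]. We use the abbreviations

$$
G=D_R+2\gamma,\qquad \Delta=\omega^2+D_RG,\qquad \tan\alpha=\frac{\omega}{G},\qquad R=\frac{v_0}{\omega}, \tag{2}
$$

with $0<\alpha<\pi/2$. We also define a length and a rate,

$$
\rho=\frac{v_0\sqrt{G^2+\omega^2}}{\Delta},\qquad
\Gamma=D_R+2\gamma\sin^2\alpha=\frac{G\Delta}{G^2+\omega^2}. \tag{3}
$$

The known diffusion constant [5,6,8] is $D_{\rm eff}=v_0^2G/2\Delta=\Gamma\rho^2/2$, and we set $r_D=\sqrt{2D_{\rm eff}t}=\rho\sqrt{\Gamma t}$. The characteristic function is $\hat P(k,\beta,t)=\langle e^{ik(x\cos\beta+y\sin\beta)}\rangle$, with $k\ge0$. Our results are as follows.

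- **Exact distribution** [all $t$]: The Laplace transform of $\hat P$ is given by a convergent $2\times2$ matrix continued fraction [Eqs. (14) and (15)].

- **Gaussian regime** [$t\gg\Gamma^{-1}$]: Let $Z$ be a standard normal vector in the plane. Let $\mathcal W(t)=\sup_f|\langle f(\mathbf r(t))\rangle-\langle f(r_DZ)\rangle|$ be the Wasserstein distance, where $f$ runs over functions with Lipschitz constant $1$. There is a numerical constant $C$ such that, for all parameters,

$$
\mathcal W(t)\le C\rho\quad(t\ge0),\qquad \mathcal W(t)\ge\rho/2\quad(\Gamma t\ge12). \tag{4}
$$

  The upper bound holds for any initial orientation and chirality. The lower bound holds when both are fixed. Thus the worst-case relative error $\mathcal W/r_D$ is exactly of order $(\Gamma t)^{-1/2}$. Moreover, along any sequence of parameters and times, $\mathbf r/r_D$ converges in distribution to $Z$ *if and only if* $\Gamma t\to\infty$.

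- **Fast-rotation regime** [$\omega\gg G$, all $t$]: Let $\kappa=kR\le K$ and $\omega\ge G$. Then

$$
\hat P=\sum_{m=-\infty}^{\infty}J_m(\kappa)\cos(\kappa\sin\beta-m\beta)\,e^{(im\omega-\Lambda_m)t}+O(G/\omega), \tag{5}
$$

$$
\Lambda_m=D_R\left(m^2+\kappa^2/2\right)+\gamma\left[1-J_{2m}(2\kappa)\right]. \tag{6}
$$

  Here $J_m$ are Bessel functions. The constant in the error depends only on $K$, and in particular not on $t$. This regime completes the list of limits given in Sec. 4.4.

- **Far tails** [$x\sim v_0t$]: Let $\ell=\ln(\omega/\gamma)\to\infty$ with $D_R\ell/\omega\to\nu\in[0,\infty)$. For $0<u<1$,

$$
{\rm Prob}[x(t)\ge uv_0t]=\exp\{-\omega t\,\ell\,[\Phi(u)+o(1)]\}, \tag{7}
$$

  where $t\to\infty$ is taken first, as an upper or a lower limit, and $\Phi$ is given by Eq. (21). For $\nu=0$,

$$
\Phi(u)=\begin{cases}u/2, & u\le 2/\pi,\\[2pt] 1/(2a)\ \text{ with }\ \dfrac{\sin a}{a}=u,\ \ 0<a<\dfrac\pi2, & u>2/\pi.\end{cases} \tag{8}
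$$

  The function $\Phi$ has a linear segment, which marks a first-order dynamical transition, if and only if

$$
\nu<\nu_c=2\arcsin(2/\pi)+\sqrt{\pi^2-4}-\pi=0.661\ldots \tag{9}
$$

## 3 Centre of the motion

The backward generators of $(\theta,\sigma)$ and of the full process are

$$
L=\omega\sigma\partial_\theta+D_R\partial_\theta^2+\gamma\delta,\qquad
\mathcal G=v_0(\cos\theta\,\partial_x+\sin\theta\,\partial_y)+L, \tag{10}
$$

where $\delta g=g(\theta,-\sigma)-g(\theta,\sigma)$. Since $Le^{i\theta}=(i\omega\sigma-D_R)e^{i\theta}$ and $L(\sigma e^{i\theta})=(i\omega-G\sigma)e^{i\theta}$, the function

$$
h=\frac{v_0}{\Delta}(G+i\omega\sigma)e^{i\theta}=\rho\,e^{i(\theta+\sigma\alpha)} \tag{11}
$$

satisfies $Lh=-v_0e^{i\theta}$. Hence $c=z+h$ is a martingale, which we call the centre of the motion.

Such decompositions are standard [13]. What is special here is that all the lengths involved are constant. The particle stays at distance $\rho$ from $c$. Rotational noise moves $c$ by $ih\sqrt{2D_R}\,\eta\,dt$, and a reversal moves it by $\delta h=-2i\sigma\rho\sin\alpha\,e^{i\theta}$. Consequently

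$$
\langle|c(t)-c(0)|^2\rangle=(2D_R\rho^2+4\gamma\rho^2\sin^2\alpha)\,t=2\Gamma\rho^2t
$$

at all times, so $\Gamma^{-1}$ is the time in which the centre moves a distance of order $\rho$.

For $\omega\gg G$, $c$ is the centre of the circular orbit, with $\rho\simeq R$ and $\Gamma\simeq G$. For $\gamma\gg\omega,D_R$, $\rho$ is the persistence length, and $\Gamma$ reduces to the effective rotational diffusion constant $D_A=D_R+\omega^2/2\gamma$ of Refs. [7,8].

## 4 Position Distribution

Let $F(\theta,\sigma,t)=\langle e^{ikx(t)}\rangle$ for a particle started in the state $(\theta,\sigma)$. It obeys

$$
\partial_tF=(L+ikv_0\cos\theta)F,\qquad F|_{t=0}=1. \tag{12}
$$

Rotational invariance gives $\hat P=\frac12\sum_\sigma F(-\beta,\sigma,t)$. Reflection in the $x$-axis gives $F(-\theta,-\sigma,t)=F(\theta,\sigma,t)$.

### 4.1 Exact solution

We use the matrix continued fraction method [14]. By the reflection symmetry, the Laplace transform of $F$ has the form

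$$
a_0+2\sum_{m\ge1}(a_m\cos m\theta+b_m\,\sigma\sin m\theta).
$$

With $X_m=(a_m,b_m)^T$ and $b_0=0$, Eq. (12) becomes $sa_0-1=ikv_0a_1$ and, for $m\ge1$,

$$
(s+M_m)X_m=\frac{ikv_0}{2}(X_{m-1}+X_{m+1}),\qquad
M_m=\begin{pmatrix}D_Rm^2&-m\omega\\ m\omega&D_Rm^2+2\gamma\end{pmatrix}. \tag{13}
$$

This is solved by $X_m=\frac{ikv_0}{2}K_mX_{m-1}$, where

$$
K_m=\left[s+M_m+\tfrac14k^2v_0^2K_{m+1}\right]^{-1}. \tag{14}
$$

Therefore

$$
\int_0^\infty e^{-st}\hat P\,dt=\frac{1+2\sum_{m\ge1}(ikv_0/2)^m\,(K_m\cdots K_1)_{11}\cos m\beta}{s+\frac12k^2v_0^2\,(K_1)_{11}}. \tag{15}
$$

To justify this, take ${\rm Re}\,s>kv_0$, which suffices for Laplace inversion. The symmetric part of $M_m$ is nonnegative. Hence the map $K_{m+1}\mapsto K_m$ sends the ball $\|K\|\le2/{\rm Re}\,s$ into itself, with Lipschitz constant $(kv_0/{\rm Re}\,s)^2<1$. Both the continued fraction and the series in Eq. (15) thus converge geometrically. The difference $Y_m$ of two bounded solutions satisfies $\sup|Y_m|\le(kv_0/{\rm Re}\,s)\sup|Y_m|$, so it vanishes. Since $|F|\le1$, we have found the required solution.

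Expanding Eq. (15) in $k$ gives the Laplace transform of every moment as a rational function of $s$.

### 4.2 Gaussian regime: $t\gg\Gamma^{-1}$

The bounds (4) and the necessity of $\Gamma t\to\infty$ are proved in Appendix A. For a fixed geometrically ergodic Markov chain, a Wasserstein error of order $t^{-1/2}$ is known in general [15]. Such a result does not locate the crossover, because its constant depends on the chain. Equation (4) has no such dependence. It covers, for example, $D_R=0$, $\omega/\gamma\to\infty$ and $\gamma/D_R\to0$ simultaneously.

In particular, regimes (III) and (IV) of Ref. [8], and the diffusive part of regime (II), are a single regime with a single error bound.

### 4.3 Fast-rotation regime: $\omega\gg G$

By reflection symmetry, $F$ depends on $(\theta,\sigma)$ only through $\vartheta=\sigma\theta$. We remove the free circular motion by writing $F=e^{-i\kappa\sin\vartheta}f(\vartheta,t)$. Equation (12) then becomes

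$$
\partial_tf=\omega f'+Bf,\qquad
Bf=D_R(\partial_\vartheta-i\kappa\cos\vartheta)^2f+\gamma\left[e^{2i\kappa\sin\vartheta}f(-\vartheta)-f(\vartheta)\right], \tag{16}
$$

with $f(\vartheta,0)=e^{i\kappa\sin\vartheta}=\sum_mJ_m(\kappa)e^{im\vartheta}$. We have $Be^{im\vartheta}=B_m(\vartheta)e^{im\vartheta}$, where

$$
B_m=D_R\left[i\kappa\sin\vartheta-(m-\kappa\cos\vartheta)^2\right]+\gamma\left[e^{2i(\kappa\sin\vartheta-m\vartheta)}-1\right]. \tag{17}
$$

The average of $B_m$ over $\vartheta$ is $-\Lambda_m$. Appendix B proves that replacing $B_m$ by this average changes $f$ by $O(G/\omega)$, uniformly in time. Setting $\vartheta=-\sigma\beta$ and averaging over $\sigma$ gives Eq. (5). The averaging is the analogue of the guiding-centre approximation for a charge in a magnetic field.

The series has a simple meaning in real space. Take the following independent variables:

- $N$, Poisson with mean $\gamma t$;
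- $\theta_1,\theta_2,\dots$, uniform angles;
- $\xi$, centred normal with variance $2D_Rt$;
- $\zeta$, centred complex normal with variance $D_Rt$ per component.

For $\sigma(0)=1$, define

$$
\begin{aligned}
\frac zR&=i\Big[1+2\sum_{j=1}^N(-1)^je^{i\theta_j}-(-1)^Ne^{i\Theta}\Big]+\zeta,\\
\Theta&=(-1)^N\Big[\omega t+\xi+2\sum_{j=1}^N(-1)^j\theta_j\Big],
\end{aligned} \tag{18}
$$

and take the mirror image for $\sigma(0)=-1$. The series in Eq. (5) is exactly the characteristic function of this mixture.

To see this, put $\vartheta_j=(-1)^{j-1}(\theta_j-\beta)$. The projection of $z/R-\zeta$ on the direction $\beta$ is

$$
\sin\beta+2\sum_j\sin\vartheta_j+\sin\Big(\omega t+\xi-\beta-2\sum_j\vartheta_j\Big).
$$

Expand the exponential of the last term in Bessel functions. In the $m$-th term, each $\vartheta_j$ contributes a factor $J_{2m}(2\kappa)$. Averaging over $N$, $\xi$ and $\zeta$ then gives $e^{-\Lambda_mt}$.

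Thus the centre performs a random walk with steps $2R$, on top of a Brownian motion. The final position on the circle is not uniform, because it is tied to the directions of all earlier steps. For $D_R=0$, for example, paths with one reversal end on a cardioid, $z/R=i[1-2e^{i\theta_1}+e^{i(2\theta_1-\omega t)}]$, or on its mirror image. This memory is carried by the factor $J_{2m}(2\kappa)$ in Eq. (6).

### 4.4 Classification of the regimes

Consider any sequence of parameters and times. Along a subsequence, $\gamma t$, $D_Rt$, $\omega t$ and $\Gamma t$ converge in $[0,\infty]$. Since $D_R\le\Gamma\le G$, exactly one of the following cases occurs. Below, $W$ is a standard Brownian motion on $[0,1]$.

**(a) $\Gamma t\to\infty$.** By Eq. (4), $\mathbf r/r_D$ becomes standard normal.

**(b) $\Gamma t$ bounded and $\gamma t\to\infty$.** Then $\omega/\gamma\to0$, $D_R/\gamma\to0$ and $\Gamma/D_A\to1$. By the Kac–Stroock theorem [16], the process $(\gamma/t)^{1/2}\int_0^{\tau t}\sigma\,ds$, $0\le\tau\le1$, converges in law to Brownian motion in the uniform topology. Hence so does $\theta(\tau t)/\sqrt{2\Gamma t}$. If $\Gamma t\to n>0$, then $z/v_0t\to\int_0^1e^{i\sqrt{2n}\,W}d\tau$, which is the ABP. If $\Gamma t\to0$, expanding $e^{i\theta}$ gives

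$$
\left(\frac{v_0t-x}{v_0\Gamma t^2},\ \frac{y}{v_0t\sqrt{2\Gamma t}}\right)\to\left(\int_0^1W^2d\tau,\ \int_0^1W\,d\tau\right).
$$

This is the short-time ABP law [17] found in regime (II) of Ref. [8].

**(c) $\gamma t$ and $D_Rt$ bounded, and $\omega t\to\infty$.** Then $G/\omega\to0$. By Eq. (5), $z/R$ converges to the law (18) along any further subsequence on which $e^{i\omega t}$ converges.

**(d) $\gamma t$, $D_Rt$ and $\omega t$ all bounded.** The law of $z/v_0t$ depends continuously on these three numbers, so the limit is given by Eq. (15). If $\epsilon^2=\omega^2t^2+2D_Rt\to0$, this limit is a point, which we resolve further. Along a further subsequence, $\theta(\tau t)/\epsilon$ converges to $\Theta(\tau)=c_1\int_0^\tau\tilde\sigma+c_2W(\tau)$. Here $c_1^2+c_2^2=1$, and $\tilde\sigma$ flips at rate $\lim\gamma t$. Then

$$
\left(\frac{v_0t-x}{v_0t\epsilon^2},\ \frac{y}{v_0t\epsilon}\right)\to\left(\frac12\int_0^1\Theta^2d\tau,\ \int_0^1\Theta\,d\tau\right).
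$$

Regime (I) of Ref. [8] is the corner $\gamma t,D_Rt\to0$ of cases (c) and (d). The rest of case (c) lies outside the four regimes. For fast rotation it is the entire crossover from circling to diffusion.

### 4.5 Far tails: $x\sim v_0t$

A particle with weak noise can travel far in three ways. It can *circle*, while the noise slows its rotation whenever it points forward. It can *meander*, by reversing at well-chosen moments. Or it can stay *locked* at $\theta=0$, with the noise cancelling the rotation.

For $p\ge0$ and $\lambda\ge p-1/4\nu$ (any $\lambda$ if $\nu=0$), define

$$
Q(\vartheta)=\sqrt{1+4\nu(\lambda-p\cos\vartheta)},\qquad
\Pi(\vartheta)=\frac{2(\lambda-p\cos\vartheta)}{1+Q(\vartheta)}. \tag{19}
$$

Then $\nu\Pi^2+\Pi=\lambda-p\cos\vartheta$ and $Q=1+2\nu\Pi$. Write $\Pi_\pm=\max(\pm\Pi,0)$, and let $\lambda_*(p)$ be the smallest admissible $\lambda$ for which

$$
I_1=\int_{-\pi}^{\pi}\Pi\,d\vartheta\ge0\qquad\text{and}\qquad I_2=\int_{-\pi}^{\pi}\Pi_-\,d\vartheta\le1. \tag{20}
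$$

It exists because $\Pi$ increases with $\lambda$ and is nonnegative at $\lambda=p$. Appendix C proves Eq. (7) with

$$
\Phi(u)=\sup_{p\ge0}\,[pu-\lambda_*(p)]. \tag{21}
$$

The condition $I_1\ge0$ is of the kind met in the weak-noise theory of a driven particle on a ring [18,19]. The condition $I_2\le1$ is due to the reversals.

The proof also identifies optimal orbits. If $\lambda_*=p-1/4\nu$, the orbit is locked. Otherwise it obeys $\dot\vartheta=\omega Q(\vartheta)$. It circles if $I_1=0$. If $I_2=1$, it meanders over the arc $(-a,a)$ on which $\Pi<0$. An optimal orbit with mean velocity $v_0\bar u<v_0$ satisfies $\Phi(\bar u)=p\bar u-\lambda_*(p)$, so $p$ is a slope of $\Phi$ at $\bar u$.

We now locate the transition. The scaled velocities $u_C$ (circling) and $u_M$ (meandering) are averages of $\cos\vartheta$ with weight $d\vartheta/Q$, over the whole circle and over $(-a,a)$ respectively. At the same $p$ and $\lambda$, we therefore have $u_M>u_C$.

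At $\lambda=p-1/4\nu$ we have $Q=\sqrt{8\nu p}\,|\sin(\vartheta/2)|$, so $I_1<0$ precisely when $p<p_S=\pi^2/32\nu$. For these $p$, the equation $I_1=0$ defines a branch $\lambda_C(p)$. Since $\partial_\lambda\Pi=1/Q$ and $\partial_p\Pi=-\cos\vartheta/Q$, along this branch

$$
\lambda_C'=u_C,\qquad \frac{dI_2}{dp}=(u_M-u_C)\int_{-a}^a\frac{d\vartheta}{Q}>0 .
$$

Thus $I_2$ increases strictly from $0$. For $\nu>0$, its value at $p_S$ is

$$
I_2=\frac1\nu\int_0^{2\arcsin(2/\pi)}\Big(1-\frac\pi2\sin\frac\vartheta2\Big)d\vartheta=\frac{\nu_c}{\nu}.
$$

Also, $u_C$ runs continuously from $0$ to $1$, because $\int d\vartheta/Q$ diverges at $\vartheta=0$ as $p\to p_S$.

If $\nu\ge\nu_c$, the condition $I_2\le1$ holds on the whole branch. Circling orbits are then optimal for every $u<1$, and the reversals do not affect $\Phi$. Each slope $p$ belongs to just one velocity $u_C(p)$, so $\Phi$ has no linear segment.

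If $0<\nu<\nu_c$, there is a unique $p_c<p_S$ at which $I_1=0$ and $I_2=1$ together. Both orbits are optimal there, so the convex function $\Phi$ is linear with slope $p_c$ on $[u_C,u_M]$. In this interval an optimal path circles for part of the time and meanders for the rest.

For $\nu=0$ we have $\Pi=\lambda-p\cos\vartheta$, so $\lambda_C=0$ and $I_2=2p$ on the circling branch. Hence $p_c=1/2$, $u_C=0$ and $u_M=2/\pi$. For $p>1/2$, Eq. (20) gives $\lambda_*=p\cos a$ with $2p(\sin a-a\cos a)=1$, and $u_M=\sin a/a$. This yields Eq. (8). Below the speed $2v_0/\pi$ the tail is exponential, ${\rm Prob}\approx(\gamma/\omega)^{x/2R}$, with one factor $\gamma/\omega$ for each orbit diameter travelled.

## 5 Conclusions

We have obtained the position distribution of the CRABP for all parameters and times. One rate $\Gamma$ decides whether it is Gaussian, and one length $\rho$ measures the error. For fast rotation, the whole evolution is given by a Bessel series, which represents a random walk of the orbit centre. At weak noise, the far tails are governed by a competition between circling and meandering, with a first-order transition for $\nu<\nu_c$.

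We have not optimized the constants in Eqs. (4) and (5), and Eq. (7) is a weak-noise result with logarithmic accuracy. It would be interesting to find how the transition is rounded at finite $\omega/\gamma$. The centre of the motion may also be useful for a CRABP in a trap or near an absorbing boundary.

## Appendix A: Gaussian approximation

### A.1 Upper bound

Choose units with $\rho=\Gamma=1$, and put $\varepsilon=\sin\alpha$. Then $D_R\le1$ and $\gamma\varepsilon^2\le1/2$. All constants in this subsection are numerical.

Call $g(\theta,\sigma)$ *regular* if $g=\sum_m(a_m+\sigma\varepsilon b_m)e^{im\theta}$, with degree and coefficients bounded by numerical constants. The components of $h$ are regular. If $g$ and $\tilde g$ are regular, then so are $g'=\partial_\theta g$, $g\tilde g$, $\delta g$ and $\gamma\,\delta g\,\delta\tilde g$. Also $|\delta g|\le C\varepsilon$.

If $g$ is regular and has no $m=0$ term, then $-L\chi=g$ has a regular solution with the same harmonics. Indeed, with $S=\sqrt{G^2+\omega^2}=\omega/\varepsilon$, the operator $-L$ acts on $(a_m,b_m)$ as

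$$
\begin{pmatrix}D_Rm^2&-im\omega\varepsilon\\-imS&D_Rm^2+2\gamma\end{pmatrix}.
$$

Its determinant is at least $m^2\Delta$, and its entries are at most $m^2S$ in modulus. The entries of its inverse are therefore at most $S/\Delta=\cos\alpha/\Gamma\le1$.

Now regard $h$ and $c$ as real vectors. For smooth $f=f(c)$ and $\chi=\chi(\theta,\sigma)$, Eqs. (10) and (11) give

$$
\mathcal Gf=D_R(h'\!\cdot\!\nabla)^2f+\gamma\,[f(c+\delta h)-f-\delta h\!\cdot\!\nabla f], \tag{A1}
$$

$$
\mathcal G(\chi f)=(L\chi)f+\chi\,\mathcal Gf+2D_R\chi'\,h'\!\cdot\!\nabla f+\gamma\,\delta\chi\,[f(c+\delta h)-f]. \tag{A2}
$$

Let $\|f\|_j$ denote the supremum of the derivatives of order $j$. Equation (A1) shows that $|\mathcal Gf|\le C\|f\|_2$.

The vectors $h'$ and $\delta h$ rotate with $\theta$ and have lengths $1$ and $2\varepsilon$. Since $D_R+2\gamma\varepsilon^2=1$,

$$
D_R(h'\!\cdot\!\nabla)^2+\frac\gamma2(\delta h\!\cdot\!\nabla)^2=\frac12\nabla^2+\sum_{|J|=2}q_J\partial^J ,
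$$

where $J$ is a multi-index and the $q_J$ are regular, with harmonics $\pm2$ only. Solve $-L\chi_J=q_J$. Next, define $q_J$ for $|J|=3$ by

$$
\sum_{|J|=3}q_J\partial^J=\frac\gamma6(\delta h\!\cdot\!\nabla)^3+\sum_{|J|=2}\left(2D_R\chi_J'\,h'+\gamma\,\delta\chi_J\,\delta h\right)\!\cdot\!\nabla\,\partial^J .
$$

These coefficients are regular and contain only odd harmonics, so we can again solve $-L\chi_J=q_J$. Taylor expansion in Eqs. (A1) and (A2) now gives

$$
\mathcal G\Big(f+\sum_{|J|=2,3}\chi_J\partial^Jf\Big)=\frac12\nabla^2f+O(\|f\|_4+\|f\|_5). \tag{A3}
$$

The remainder is uniform in the parameters, because every factor $\gamma$ in it is accompanied by at least two factors $\varepsilon$.

Let $f$ have Lipschitz constant $1$, and set $f_s(c)=\langle f(c+\sqrt{1+t-s}\,Z)\rangle$ for $0\le s\le t$. Then $\partial_sf_s=-\frac12\nabla^2f_s$ and $\|f_s\|_j\le C(1+t-s)^{-(j-1)/2}$ for $1\le j\le5$. By Eq. (A3), the function $U_s=f_s+\sum_J\chi_J\partial^Jf_s$ satisfies

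$$
|(\partial_s+\mathcal G)U_s|\le C(1+t-s)^{-3/2}.
$$

The integral of the right-hand side over $[0,t]$ is bounded independently of $t$. Dynkin's formula therefore gives $|\langle U_t\rangle-\langle U_0\rangle|\le C$. Since $|c-\mathbf r|=1$, we also have $|U_t-f(\mathbf r(t))|\le C$ and $|U_0-\langle f(\sqrt t\,Z)\rangle|\le C$. Restoring units gives $\mathcal W\le C\rho$.

### A.2 Lower bound

For a fixed initial state, the martingale property gives $\langle z(t)\rangle=h(0)-\langle h(t)\rangle$. On the span of $e^{i\theta}$ and $\sigma e^{i\theta}$, the operator $L+D_R+\gamma$ has supremum norm at most $\gamma+\omega$. Its square is $\lambda_1^2=\gamma^2-\omega^2$. Hence, with $\mu=D_R+\gamma-{\rm Re}\,\lambda_1$,

$$
|\langle h(t)\rangle|\le\rho\,e^{-\mu t}\left[1+(\gamma+\omega)\min(t,|\lambda_1|^{-1})\right].
$$

We have $\mu\ge D_R+\min(\gamma,\omega^2/2\gamma)\ge\Gamma/2$. If $\omega/\gamma\notin(1/2,2)$, then $(\gamma+\omega)/|\lambda_1|\le\sqrt3$. Otherwise $\mu\ge\gamma/8$, and so $(\gamma+\omega)t\le24\mu t$.

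In both cases $|\langle h(t)\rangle|\le\rho(3+24\mu t)e^{-\mu t}$, which is below $\rho/2$ for $\mu t\ge6$. A linear test function then gives $\mathcal W\ge|\langle z\rangle|\ge\rho/2$.

### A.3 Necessity of $\Gamma t\to\infty$

Suppose that $\mathbf r/r_D\to Z$ while $\Gamma t\to n<\infty$. Since $|z|\le v_0t$, we need $v_0t/r_D=\sqrt{\Gamma t}/\cos\alpha\to\infty$. Hence $G/\omega\to0$, $Gt\to n$ and $\rho/R\to1$. Pass to a subsequence on which $\gamma t$, $D_Rt$ and $e^{i\omega t}$ converge.

If $n>0$, average the series (5) over $\beta$. This gives

$$
\sum_mJ_m(\kappa)^2e^{(im\omega-\Lambda_m)t}=1-\frac{\kappa^2}{2}\left[Gt+1-e^{-(D_R+\gamma)t}\cos\omega t\right]+O(\kappa^4).
$$

The limit of the bracket exceeds $n$. The limiting function is therefore not $e^{-n\kappa^2/2}$, a contradiction.

If $n=0$, there is no reversal with probability tending to one. Take $\sigma=1$ and let $\phi=\sqrt{2D_R}\int\eta$. The decomposition of Sec. 3 with $\gamma=0$ reads $z=h(0)-h(t)+i\int h\,d\phi$, where $h(s)=h(0)e^{i\omega s+i\phi(s)}$ and $h(0)/iR\to1$. Linearizing in $\phi$ makes a root-mean-square error $O(RD_Rt)=o(r_D)$. Thus

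$$
z=h(0)\Big[1-e^{i\omega t}+i\int_0^t(e^{i\omega s}-e^{i\omega t})\,d\phi(s)\Big]+o(r_D).
$$

Tightness of $z/r_D$ requires $|1-e^{i\omega t}|=O(r_D/R)$. Since $\omega t\gg r_D/R$, this forces $\omega t=2\pi j+o(1)$ with $j\ge1$. Then $x$ and $y$ are asymptotically normal, with variances $3R^2D_Rt$ and $R^2D_Rt$, and $y$ has mean $o(r_D)$. The mirror image $\sigma=-1$ has the same limiting marginals. This contradicts the isotropy of $Z$.

## Appendix B: Error of the fast-rotation series

Here $0<\kappa\le K$ and $\omega\ge G$. The symbol $\|\cdot\|$ denotes the supremum norm, and constants depend only on $K$. Let $A=\omega\partial_\vartheta+B$. By the Feynman–Kac formula, $e^{tA}$ averages the initial data against factors of modulus one, so it is a contraction.

Suppose that $\psi_m=e^{im\vartheta}+\chi_m$ satisfies $A\psi_m=(im\omega-\Lambda_m)\psi_m+E_m$. Duhamel's formula then gives, for all $t$,

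$$
\left\|e^{tA}e^{im\vartheta}-e^{(im\omega-\Lambda_m)t}e^{im\vartheta}\right\|\le2\|\chi_m\|+\|E_m\|/\Lambda_m. \tag{B1}
$$

For $m\ne0$, take

$$
\chi_m=-\frac{e^{im\vartheta}}{\omega}\int_0^\vartheta(B_m+\Lambda_m)\,d\vartheta' .
$$

This is periodic because $B_m+\Lambda_m$ has zero mean. Substitution gives $E_m=(B+\Lambda_m)\chi_m$. By Eq. (17), $\chi_m$ and its first two derivatives are at most $Cm^4G/\omega$, so $\|E_m\|\le Cm^6G^2/\omega$. The identity $\sum_nJ_n^2=1$ implies $|J_{2m}|\le1/\sqrt2$, whence $\Lambda_m\ge G/7$. The right-hand side of Eq. (B1) is therefore at most $Cm^6G/\omega$.

For $m=0$ we only have $\Lambda_0\ge G\kappa^2/C$, so the term of first order in $\kappa$ must be treated exactly. Write $B_0+\Lambda_0=iG\kappa\sin\vartheta+\tilde B$. The function $\tilde B$ has zero mean, and both it and its derivative are $O(G\kappa^2)$. Let $B^{(0)}$ be the operator $B$ at $\kappa=0$. The function

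$$
g=\frac G\Delta(\omega\cos\vartheta+D_R\sin\vartheta)=O(G/\omega)
$$

solves $(\omega\partial_\vartheta+B^{(0)})g=-G\sin\vartheta$. Take $\chi_0=i\kappa g+\tilde\chi$, with $\tilde\chi=-\omega^{-1}\int_0^\vartheta\tilde B\,d\vartheta'$. Then

$$
E_0=i\kappa(B-B^{(0)})g+B\tilde\chi+\Lambda_0\chi_0=O(G^2\kappa^2/\omega).
$$

The right-hand side of Eq. (B1) is again $O(G/\omega)$.

Finally, we sum Eq. (B1) with weights $|J_m(\kappa)|\le(K/2)^{|m|}/|m|!$. This proves Eq. (5).

## Appendix C: Large deviations

We use units $\omega=v_0=1$, so that $\gamma=e^{-\ell}$ and $D_R\ell\to\nu$. We combine the two usual tools of weak-noise theory: an exponential supermartingale for the upper bound, and a tube around an optimal path for the lower bound.

### C.1 Upper bound

Fix $p\ge0$ and $\lambda>\lambda_*(p)$. Then $\Pi$ is smooth, $I_1>0$ and $I_2\le1$. Define a periodic function $w$ by

$$
w'=-\Pi_-+\frac{I_2}{I_1+I_2}\,\Pi_+ .
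$$

Its derivative is Lipschitz, and $\max w-\min w\le I_2\le1$. Where $\Pi<0$ we have $w'=\Pi$, and elsewhere $0\le w'\le\Pi$. Hence $\nu w'^2+w'\le\lambda-p\cos\vartheta$ everywhere.

For $V=\exp\{\ell[px+w(\sigma\theta)]\}$, and with $\vartheta=\sigma\theta$,

$$
\frac{\mathcal GV}{V}=\ell\left[p\cos\vartheta+w'+D_R\ell\,w'^2\right]+D_R\ell\,w''+\gamma\left[e^{\ell[w(-\vartheta)-w(\vartheta)]}-1\right].
$$

The last term is at most $\gamma e^\ell=1$, so $\mathcal GV/V\le\ell[\lambda+o(1)]$. Itô's formula gives $\langle e^{\ell px(t)}\rangle\le\exp\{\ell+\ell t[\lambda+o(1)]\}$. Markov's inequality, followed by optimization over $\lambda$ and $p$, gives the upper bound in Eq. (7).

### C.2 Lower bound

An *orbit* is a deterministic path $(\theta^*,\sigma^*)$ of finite duration with the following properties. The angle $\theta^*$ is Lipschitz, and $\sigma^*$ has finitely many flips, all at interior times. The path starts and ends at $\theta^*=0$ modulo $2\pi$, with the same chirality.

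Put $\phi^*=\theta^*-\int\sigma^*$. The *cost* of the orbit is its number of flips plus $\int(\dot\phi^*)^2ds/4\nu$. For $\nu=0$ we require $\phi^*=0$. Let $\bar u$ be its mean velocity along $x$, and $\bar c$ its cost per unit time. Mirror images have the same $\bar u$ and $\bar c$.

*Following an orbit.* Repeat an orbit up to time $t$. We may take $t$ to be a whole number of periods, since this changes $x(t)$ by a bounded amount. Let the flips occur at $s_1,\dots,s_N$, and fix a small $\epsilon>0$.

If the actual flips occur at times $t_j$ near $s_j$, each one changes $\int(\sigma-\sigma^*)$ by $\pm2(t_j-s_j)$. Given the earlier flips, this integral stays within $[-\epsilon,\epsilon]$ provided $t_j$ lies in a certain interval of length $\epsilon$, within distance $\epsilon$ of $s_j$. This event, together with the correct initial chirality, has probability at least $\frac12e^{-\gamma t}(\gamma\epsilon)^N$.

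Independently, let $\phi=\sqrt{2D_R}\int\eta$. The Cameron–Martin formula with Jensen's inequality, and the lowest Dirichlet eigenvalue on $(-\epsilon,\epsilon)$, give

$$
{\rm Prob}\Big[\sup_{s\le t}|\phi-\phi^*|\le\epsilon\Big]\ge\exp\Big[-\frac1{4D_R}\int_0^t(\dot\phi^*)^2ds-\frac{\pi^2D_Rt}{4\epsilon^2}\Big],
$$

where the first term is absent if $\phi^*=0$.

On both events $|\theta-\theta^*|\le2\epsilon$, so $x(t)\ge(\bar u-2\epsilon)t$. Their joint probability is at least $\exp\{-\ell t[\bar c+o(1)]\}$.

Define $\Psi(u)$ as the infimum of $\bar c$ over orbits with $\bar u\ge u$. It is nondecreasing, and it is convex because orbits can be concatenated. It is finite for $u<1$, because noise-free meanders have $\bar u=\sin a/a$. It is therefore continuous for $u<1$, and we obtain

$$
{\rm Prob}[x(t)\ge ut]\ge\exp\{-\ell t[\Psi(u)+o(1)]\}.
$$

*Optimal orbits.* We show that for every $p\ge0$ there is an orbit with

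$$
p\bar u-\bar c=\lambda_*(p). \tag{C1}
$$

If $\lambda_*=p-1/4\nu$, take $\theta^*=0$, for which $\bar u=1$ and $\bar c=1/4\nu$.

Otherwise $Q>0$ at $\lambda=\lambda_*$, and one of the conditions (20) is an equality. Let $\vartheta=\sigma^*\theta^*$ obey $\dot\vartheta=Q(\vartheta)$. The noise cost per unit time is then $\nu\Pi^2$, and

$$
(\nu\Pi^2-p\cos\vartheta+\lambda_*)\,ds=\Pi Q\,ds=\Pi\,d\vartheta .
$$

If $I_1=0$, integrating over one full turn gives Eq. (C1). If $I_2=1$, flip whenever $\vartheta$ reaches $a$, which returns it to $-a$. Each arc contributes $-1$ to the integral and each flip costs $1$, so Eq. (C1) holds again.

Finally, fix $0<u<1$ and let $p\ge0$ be a slope of the convex function $\Psi$ at $u$. The orbit in Eq. (C1) satisfies $\bar c\ge\Psi(\bar u)\ge\Psi(u)+p(\bar u-u)$. Hence

$$
\Psi(u)\le pu-\lambda_*(p)\le\Phi(u).
$$

Together with Appendix C.1, this proves Eq. (7) and shows that $\Psi=\Phi$. For any orbit obeying Eq. (C1) with $0<\bar u<1$, we then have $\Phi(\bar u)\le\bar c=p\bar u-\lambda_*(p)\le\Phi(\bar u)$. This is the identity used in Sec. 4.5.
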